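\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[On Kato's analogue of the Vojta conjecture]
{On Kato's analogue of the Vojta conjecture for motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cU{\mathcal U}
\newcommand\fg{\mathfrak g}
\newcommand\fM{\mathfrak M}
\newcommand\bA{\mathbb A}
\newcommand\bC{\mathbb C}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\dR{\mathrm{dR}}
\newcommand\Fal{\mathrm{Fal}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
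\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Kato asked whether Vojta's height inequality holds for motives with a prescribed motivic Galois group.
We show that it fails for every type of pure motive whose period domain has dimension at least two, provided that a generic motive of that type exists.
The proof computes the average height in a Hecke orbit, in any weight.
We also show that the variant in bounded degree fails for abelian varieties of each dimension $g\geq 2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Vojta \cite{Voj87,Voj98} conjectured that the log canonical height of an algebraic point on a variety is bounded by the discriminant of its field of definition, the primes at which it meets the boundary, and a small error.
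The usual statement comes with two restrictions:
\begin{itemize}
\item The point lies outside a proper closed subset. (Exceptional set)
\item The degree of the point is bounded in advance. (Bounded degree)
\end{itemize}

Kato \cite{Kat18,Kat20} proposed to treat motives of a given type as the algebraic points of a period domain $D$, although $D$ rarely has an algebraic quotient.
For a motive $\cM$ with $G$-structure over a number field $F$, he defined a height $h_\spadesuit$ which plays the role of the log canonical height, and heights $h_\Lambda$ which play the role of ample heights.
In place of the exceptional set, he required $\cM$ to be \emph{generic}: its motivic Galois group should have the same dimension as $G$.
He then asked \cite[4.2.3, Question 4(1)]{Kat20} for an inequality which implies
\begin{equation}\label{V}
h_\spadesuit(\cM)\leq d(F)+N^{(1)}(\cM)+\varepsilon h_\Lambda(\cM)+O_\varepsilon(1)
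\end{equation}
for every $\varepsilon>0$, uniformly in $F$ and in the generic motive $\cM$.
Here $d(F)$ is the logarithm of the root discriminant, and $N^{(1)}$ counts the places of bad reduction.

Kawabe \cite{Kaw26} recently took up this question for pure motives.
He formulated a variant in bounded degree, with a counting function $N^\heartsuit$ that includes multiplicities, and asked for which types it holds.
He verified it for motives of a single Hodge type, for CM abelian varieties of a fixed type, and for an infinite family of elliptic curves of unbounded height.

We answer Kato's question in the negative.
The failure occurs for all pure types outside a short list.

\begin{thm}\label{main}
Fix a type of pure motive, with period domain $D$, for which a generic motive exists.
\begin{enumerate}
\item If $\dim D\geq 2$, then \eqref{V} is false for every $\Lambda$ and every small $\varepsilon$.
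It remains false if $N^{(1)}$ is multiplied by any constant and $d(F)$ by any constant less than $3/2$.
\item If $\dim D=1$ and $D$ has no nonzero horizontal tangent vectors, then \eqref{V} is false for some positive $\Lambda$.
\end{enumerate}
\end{thm}

Thus only points and Shimura curves remain.
The number $3/2$ can be replaced by an invariant $\kappa$ of the root system, see Definition~\ref{kappa}.

Our counterexamples lie in one isogeny class, and their fields of definition grow.
For elliptic curves, the growth of the Faltings height in this situation was determined by Szpiro and Ullmo \cite{SU99}.
Autissier \cite{Aut05} studied its average over isogenous abelian varieties, and Kisin and Mocz \cite{KM} studied its growth by $p$-adic methods.
We need the exact rate of growth for a motive of any weight.
To obtain it, we average over a compact open subgroup of $G(\bQ_p)$.
For this reason no knowledge of the Galois image is required, and in particular we do not assume the Tate or Mumford--Tate conjecture.

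There is a precedent over function fields: Autissier, Chambert-Loir and Gasbarri \cite{ACG12} used Hecke translates of Shimura curves to show that the coefficient of the discriminant has to grow with the dimension.
Those curves are special subvarieties, whereas our motives are generic.

Bounding the degree does not repair the inequality.

\begin{thm}\label{bounded}
Let $g\geq 2$ and $n\geq 3$, and let $K$ be a number field.
There are principally polarized abelian varieties $A_m$ of dimension $g$ with full level $n$ structure, over fields $F_m\supset K$ with $[F_m:K]\leq 2\,\#\GSp_{2g}(\bZ/n\bZ)$, whose motives $\cM_m$ have the following properties.
They are generic for $\GSp_{2g}$, we have $h_\spadesuit(\cM_m)\to\infty$ and $h_\Lambda(\cM_m)=O(h_\spadesuit(\cM_m))$, and
\[
h_\spadesuit(\cM_m)\geq\Bigl(\frac{(g+1)(3g-1)}{4(2g-1)}-o(1)\Bigr)\bigl(d(F_m)+N(\cM_m)\bigr)
\]
both for $N=N^{(1)}$ and for $N=N^\heartsuit$.
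\end{thm}

The fraction is greater than $1$ for all $g\geq 2$.
Hence Kawabe's variant fails for the Siegel type in each such dimension, for every base field and level, once the bound on the degree is large enough.
Kawabe had pointed out that genericity does not replace the exceptional set.
The $A_m$ do lie on a curve, so the theorem is consistent with Vojta's own conjecture.

The paper is arranged as follows.
Section~2 recalls Kato's heights.
Section~3 estimates the local lattices which define them, and Section~4 deduces Theorem~\ref{main}.
Theorem~\ref{bounded} is proved in Section~5.
Section~6 describes what is left open.

\subsection*{Notation and Conventions}
Number fields are subfields of $\overline{\bQ}\subset\bC$, and $G_F$ is the absolute Galois group of $F$.
We put $d(F)=\log\lvert D_F\rvert/[F:\bQ]$.
Heights and counting functions are also divided by $[F:\bQ]$.
Normalizing them relative to a base field $K$, as in \cite{Kaw26}, gives equivalent inequalities.

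We follow \cite[Section 2]{Kaw26} and work with Andr\'e motives.
Only their realizations and comparison isomorphisms enter the estimates.

For a prime $p$, we write $C=\bC_p$, with $\lvert p\rvert=p^{-1}$.
We abbreviate Fontaine's rings $A_{\inf}$, $B_{\dR}^+$ and $B_{\dR}$ to $A$, $B^+$ and $B$, and $\theta\colon B^+\to C$ is the residue map.
As in \cite{BMS18}, put $\mu=[\epsilon]-1$ and $\xi=\mu/\varphi^{-1}(\mu)$.
Then $\xi$ generates the kernel of $\theta$, both in $A$ and in $B^+$.
In particular $A\cap\xi^rB^+=\xi^rA$ for $r\geq 0$.
The element $\pi=\mu/\xi$ of $A$ satisfies $\theta(\pi)=\zeta_p-1$, so it is a unit in $B^+$.

\section{Heights of Motives with $G$-Structure}
We recall the definitions of \cite{Kat18,Kat20}, in the pure form given in \cite{Kaw26}.

\subsection{Types and objects}
A type consists of the following data.
First, there is a linear algebraic group $G$ over $\bQ$ with reductive identity component $G^0$, a weight cocharacter, and a character $\bQ_\eta$ of weight $2$.
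Next, there is a representation $V_0$ of pure weight, with a pairing, such that $W=V_0\oplus\bQ_\eta$ is faithful.
Finally, there is a $G(\bR)$-conjugacy class $D$ of homomorphisms from the Deligne torus to $G_\bR$, one of which makes $V_0$ a polarized Hodge structure.

A point of $D$ gives a grading $\fg_\bC=\bigoplus_j\fg^j$ of the Lie algebra, where $\fg^j$ has Hodge type $(j,-j)$.
We have $\dim D=\sum_{j>0}\dim\fg^j$, and the horizontal tangent space is $\fg^{-1}$.

We also fix a lattice $L\subset W$ and an integer $n\geq 3$.
Let $\cK=\prod_p\cK_p\subset G(\bA^f_\bQ)$ be the principal congruence subgroup of level $n$ for $L$.

\begin{defn}
An object over $F$ is a pair $\cM=(M,\beta\cK)$.
Here $M$ is an exact tensor functor from representations of $G$ to motives over $F$, compatible with the weights, $\bQ_\eta$, the pairing and $D$.
The datum $\beta$ is a tensor isomorphism from $V\mapsto V\otimes\bA^f_\bQ$ to the \'etale realization of $M$, such that the resulting representation $\rho$ of $G_F$ has values in $\cK$.

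The object is generic if the motivic Galois group of $M(W)$, which is a subgroup of $G$, contains $G^0$.
\end{defn}

Genericity does not involve $\beta$, and it is preserved by finite extensions of $F$.

For each representation $V$ under consideration we fix a $\cK$-stable adelic lattice, and we transport it to $M(V)$ by $\beta$.
For $V=\fg$ we use $\fg\cap\End(L)$.

\subsection{Lattices in the Hodge graded pieces}\label{lattices}
Fix $V$ and an embedding $\iota\colon\overline{\bQ}\to C$, and put $V_p=V\otimes\bQ_p$.
By $\beta$ and the de Rham comparison, $V_p\otimes B$ contains two $B^+$-lattices
\[
\Xi_0=V_p\otimes B^+,\qquad \Xi=M(V)_{\dR}\otimes_{F,\iota}B^+.
\]
The Hodge filtration $\Fil^j$ on $\Xi/\xi\Xi=M(V)_{\dR}\otimes C$ is the image of $\Xi\cap\xi^j\Xi_0$.
Choose $b\geq 0$ with $\xi^b\Xi_0\subset\Xi\subset\xi^{-b}\Xi_0$.

Let $T\subset V_p$ be any $\bZ_p$-lattice.
By a theorem of Fargues \cite[Theorem 4.28]{BMS18}, pairs $(T,\Xi)$ are equivalent to finite free Breuil--Kisin--Fargues modules.
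The module $\fM$ attached to $(T,\Xi)$ is a finite free $A$-submodule of $T\otimes A[1/\mu]$ with $\fM\otimes_AB^+=\Xi$.
The pair $(T,\xi^r\Xi_0)$ corresponds to $\mu^r(T\otimes A)$.
So functoriality gives
\begin{equation}\label{sandwich}
\mu^b(T\otimes A)\subset\fM\subset\mu^{-b}(T\otimes A).
\end{equation}

The module $\fM$ induces an $O_C$-lattice $\cL^j(T)$ in $\gr^j(\Xi/\xi\Xi)$, and these lattices define Kato's local metrics \cite[1.3]{Kat18}.

\begin{rem}\label{convention}
There are two natural ways to induce this lattice: one may take the image of $\fM\cap\xi^j\Xi_0$, or that of $(\fM/\xi\fM)\cap\Fil^j$.
The first is contained in the second.
All our estimates hold for both.
\end{rem}

\subsection{Heights}
Suppose $V$ has weight $w$.
Consider the $F$-line
\[
\det\gr^jM(V)_{\dR}\otimes(\det\gr^{w-j}M(V)_{\dR})^{-1}.
\]
At finite places it is metrized by the lattices above.
At infinite places it is metrized by complex conjugation, which exchanges the two factors.
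The latter metrics do not depend on $\beta$.
Let $h_j(\cM,V)$ be the Arakelov degree of this line divided by $2[F:\bQ]$.
It is invariant under finite extensions of $F$.

\begin{defn}
For a tuple $\Lambda=(c_j)$ of real numbers, put
\[
h_\spadesuit(\cM)=\sum_{j>0}h_j(\cM,\fg),\qquad h_\Lambda(\cM)=\sum_jc_jh_j(\cM,V_0).
\]
The tuple is positive if the same combination of the curvature forms of the bundles $\det\gr^jV_0$ on $D$ is positive definite on $\fg^{-1}$.
\end{defn}

Kato's question concerns positive $\Lambda$.
The tuple $c_j=j$ is always positive.
If $\fg^{-1}=0$, then every tuple is positive.

\subsection{Counting functions}\label{counting}
Let $q_v$ be the norm of a finite place $v$ of $F$.
We put
\[
N^{(1)}(\cM)=\frac{1}{[F:\bQ]}\sum_{v\ \mathrm{bad}}\log q_v,\qquad
N^\heartsuit(\cM)=\frac{1}{[F:\bQ]}\sum_ve_v\log q_v.
\]
The set of bad places depends only on $M$, and $N^{(1)}$ does not increase when $F$ is extended.

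The multiplicity $e_v$ at $v\mid p$ is defined by the monodromy operator $N_v$ of $M(W)$.
Consider the $x\in\bQ$ such that $\exp(xN_v)\equiv 1\bmod n$ on the $\ell$-adic lattices for all $\ell\neq p$, and on the lattice in $D_{\mathrm{pst}}$ given by the crystalline specialization of $\fM$.
If they form a group $a\bZ$ with $a>0$, then $e_v=1/a$.
Otherwise $e_v=0$.

\begin{rem}
Kato also fixes a finite set $S$ of places, and omits them from the discriminant and the counting function.
This only strengthens the inequality.
So a counterexample to \eqref{V} is a counterexample for every $S$.
\end{rem}

\section{Local Estimates}
In this section $V$ and $\iota$ are fixed.
We determine how $\cL^j(T)$ changes when $T$ moves to infinity in a general direction.

\subsection{Adapted bases}
Put $R=A+\xi^{2b+1}B^+$.
This is a subring of $B^+$ with $R[1/p]=B^+$.
We say that an element of $B^+$, or a matrix over $B^+$, has size $\leq s$ if its entries lie in $p^{-s}R$.

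\begin{lem}\label{inverse}
Let $s,t\geq 0$ be integers.
If $x\in B^+$ has size $\leq s$ and $\lvert\theta(x)\rvert\geq p^{-t}$, then $x^{-1}$ has size $\leq(2b+1)(s+t)$.
\end{lem}

\begin{proof}
Choose $y\in A$ with $\theta(xy)=p^t$.
Then $p^sxy=p^{s+t}-z$ with $z\in R\cap\xi B^+$.
Therefore
\[
x^{-1}\equiv p^sy\sum_{i=0}^{2b}p^{-(s+t)(i+1)}z^i \mod \xi^{2b+1}B^+.\qedhere
\]
\end{proof}

We call a basis $(e_i)$ of $\Xi_0$ adapted if there are integers $j_i$ such that $(\xi^{j_i}e_i)$ is a basis of $\Xi$.
Then $\lvert j_i\rvert\leq b$.
Let $\bar e_i$ be the class of $\xi^{j_i}e_i$ in $\Xi/\xi\Xi$.
The $\bar e_i$ with $j_i\geq j$ form a basis of $\Fil^j$.
Those with $j_i=j$ span an $O_C$-lattice $E^j$ in $\gr^j$.

\begin{lem}\label{adapted}
Let $(e_i)$ be an adapted basis.
Suppose that its matrix with respect to a basis of $T$, and the inverse matrix, have size $\leq s$.
Then
\[
p^{s+b}E^j\subset\cL^j(T)\subset p^{-s-b}E^j.
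\]
\end{lem}

\begin{proof}
Let $x\in\fM$.
By \eqref{sandwich}, $\mu^bx\in T\otimes A$.
So the $i$-th coordinate of $p^s\mu^bx$ in the basis $(e_i)$ is congruent to some $a_i\in A$ modulo $\xi^{2b+1}$.
Since $x\in\Xi$, this coordinate is divisible by $\xi^{b+j_i}$.
As $0\leq b+j_i\leq 2b$, we get $a_i\in\xi^{b+j_i}A$.
Hence the class of $p^s\pi^bx$ is $\sum_i\theta(a_i/\xi^{b+j_i})\bar e_i$, which lies in $\bigoplus_iO_C\bar e_i$.
Since $\theta(\pi)$ divides $p$, this proves the upper bound for the larger lattice of Remark~\ref{convention}.

For the lower bound, write $p^se_i=t_i+\xi^{2b+1}y_i$ with $t_i\in T\otimes A$ and $y_i\in\Xi_0$.
Put
\[
x=\pi^b\xi^{j_i}t_i=\xi^{j_i-b}\mu^bt_i.
\]
By \eqref{sandwich}, $x\in\fM[1/\xi]$.
Since $\xi^{2b+1+j_i}\Xi_0\subset\xi\Xi$, the element $x$ lies in $\Xi$ and has class $\theta(\pi)^bp^s\bar e_i$.
As $\fM$ is free, we have $\fM[1/\xi]\cap\Xi=\fM$.
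Thus $x\in\fM\cap\xi^{j_i}\Xi_0$.
This proves the lower bound for the smaller lattice.
\end{proof}

\begin{rem}
Koshikawa \cite[4.3]{Kos15} used a comparison map which is invertible up to a fixed power of a period to control the de Rham lattices in the height of a motive.
The inclusions \eqref{sandwich} play that role here.
\end{rem}

\subsection{The Hodge cocharacter}\label{cocharacter}
From now on we choose $p$ so that $G^0$ is split over $\bQ_p$.
There are infinitely many such primes.
Fix a split maximal torus $H$ and a Borel subgroup $P\supset H$ of $G^0_{\bQ_p}$.
Let $U^-$ be the unipotent radical of the opposite Borel subgroup.

\begin{lem}\label{nu}
There are a dominant cocharacter $\nu=\nu_\iota$ of $H$ and an element $\gamma\in G^0(B^+)$ such that $\Xi=\gamma\nu(\xi)\Xi_0$ for every $V$.
The Lie algebra $\fg_C$ graded by $\nu$ is isomorphic to $\gr M(\fg)_{\dR}\otimes_{F,\iota}C$.
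\end{lem}

\begin{proof}
A filtration of a fiber functor in characteristic zero is split by a tensor grading over an algebraically closed field \cite[IV.2]{Saa72}.
Choose such a splitting $M(V)_{\dR}\otimes\overline{\bQ}_p=\bigoplus_jD^j(V)$ of the Hodge filtration.
Recall that $B^+$ is a $\overline{\bQ}_p$-algebra.
The comparison isomorphism respects filtrations, so
\[
\Xi_0=\bigoplus_j\xi^{-j}D^j(V)\otimes B^+.
\]
This is a tensor grading of $V\mapsto V\otimes B^+$.
It defines a cocharacter $\nu'$ of $G^0$ over $B^+$ with $\Xi=\nu'(\xi)\Xi_0$.
Over $C$, it is conjugate to a dominant cocharacter $\nu$ of $H$.
The transporter from $\nu$ to $\nu'$ is smooth and $B^+$ is complete, so $\nu'=\gamma\nu\gamma^{-1}$ with $\gamma\in G^0(B^+)$.
Reducing the grading for $V=\fg$ modulo $\xi$ gives the last assertion.
\end{proof}

\subsection{Averaging}
Let $\cK_p^0=\cK_p\cap G^0(\bQ_p)$, with its Haar probability measure $dk$.
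Let $T\subset V_p$ be the fixed $\cK_p$-stable lattice.
For another lattice $T'$, write $\det\cL^j(T')=c\cdot\det\cL^j(T)$, and put $\delta^j_\iota(T')=\log\lvert c\rvert$.

Fix a dominant cocharacter $\lambda$ of $H$.
Let $(f_i)$ be a basis of $V_p$ consisting of vectors of weights $\chi_i$ for $H$, and put
\[
t^j_\iota(V)=\sum_{i\,:\,\langle\chi_i,\nu_\iota\rangle=j}\langle\chi_i,\lambda\rangle.
\]

\begin{prop}\label{local}
For integers $m\geq 0$,
\[
\int_{\cK_p^0}\delta^j_\iota\bigl(k\lambda(p^{-m})T\bigr)\,dk=t^j_\iota(V)\,m\log p+O(1).
\]
\end{prop}

\begin{proof}
The big cell $PU^-$ is the nonvanishing locus of a regular function $\Delta$ on $G^0$.
Put
\[
s(k)=1+\max\{0,-\log\lvert\Delta(k^{-1}\theta(\gamma))\rvert\}.
\]
We claim that $s$ is integrable on $\cK_p^0$.
The function $k\mapsto\Delta(k^{-1}\theta(\gamma))$ is a nonzero regular function on $G^0_C$.
Write it as $\sum_lc_l\phi_l$, with $c_l\in C$ linearly independent over $\bQ_p$ and with nonzero $\phi_l$ defined over $\bQ_p$.
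By the equivalence of norms, its absolute value is at least a positive constant times $\lvert\phi_1(k)\rvert$.
Since $G^0$ is connected, $\phi_1$ vanishes on no nonempty open subset of $G^0(\bQ_p)$.
So $\log\lvert\phi_1\rvert$ is locally integrable by Weierstrass preparation, and the claim follows.

Let $k$ satisfy $s(k)<\infty$.
Then $k^{-1}\gamma=qu$ with $q\in P(B^+)$ and $u\in U^-(B^+)$.
The matrix entries of $q^{\pm1}$ are values at $k^{-1}\gamma$ of fixed elements of $\bQ_p[G^0][\Delta^{-1}]$.
The value of a fixed element of $\bQ_p[G^0]$ at $k^{-1}\gamma$ has size bounded independently of $k$.
By Lemma~\ref{inverse}, $q^{\pm1}$ has size $O(s(k))$.

Since $\nu$ is dominant, $\nu(\xi)^{-1}u\nu(\xi)\in U^-(B^+)$.
Hence $\Xi=kq\nu(\xi)\Xi_0$, and for each $m$ the vectors
\[
e_i^{(m)}=kq\lambda(p^{-m})f_i=p^{-m\langle\chi_i,\lambda\rangle}e_i^{(0)}
\]
form an adapted basis with $j_i=\langle\chi_i,\nu\rangle$.
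Up to a fixed change of basis in $V_p$, its matrix with respect to a basis of $k\lambda(p^{-m})T$ is $\lambda(p^m)q\lambda(p^{-m})$.
As $q\in P$ and $\lambda$ is dominant, this conjugation multiplies each nonzero entry of $q^{\pm1}$ in the basis $(f_i)$ by a nonnegative power of $p$.
So the matrix and its inverse have size $O(s(k))$, uniformly in $m$.

We apply Lemma~\ref{adapted} for $m$ and for $0$.
Since $kT=T$, we obtain
\[
\delta^j_\iota\bigl(k\lambda(p^{-m})T\bigr)=t^j_\iota(V)\,m\log p+O(s(k)).
\]
It remains to integrate.
\end{proof}

\section{Heights in Hecke Orbits}
Let $\cM=(M,\beta\cK)$ be a generic object over $F$.
We keep $p$ and $\lambda$ as above.
After enlarging $F$, we may assume that it contains any given base field and that the $p$-component $\rho_p$ of $\rho$ has values in $\cK_p^0$.
For $k\in\cK_p^0$, we consider the Hecke translates
\[
\cM_{k,m}=(M,\ \beta k\lambda(p^{-m})\cK).
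\]

\subsection{Fields of definition}
We assume that $G^0$ is not a torus.
Let $a(\lambda)$ be the maximum of $\langle\alpha,\lambda\rangle$ over the roots $\alpha$.

\begin{prop}\label{discriminant}
There are finite Galois extensions $F_m/F$ such that all the $\cM_{k,m}$ are generic objects over $F_m$, and
\[
d(F_m)\leq a(\lambda)\,m\log p+O(1).
\]
The part of $d(F_m)$ prime to $p$ is bounded, and so is $N^{(1)}(\cM_{k,m})$.
\end{prop}

\begin{proof}
Let $\cU_r$ be the group of elements of $G(\bQ_p)$ which are congruent to $1$ modulo $p^r$ on $L_p=L\otimes\bZ_p$.
For large $r$, it is a normal subgroup of $\cK_p$ and equals $\exp(p^r\mathfrak l)$, where $\mathfrak l=\fg_{\bQ_p}\cap\End(L_p)$.
The eigenvalues of $\lambda(p^m)$ on $\fg$ are $1$ and the $p^{m\langle\alpha,\lambda\rangle}$, and its eigenspace decomposition can be chosen independently of $m$.
So there is a constant $c$ such that
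\[
\lambda(p^m)\,\cU_r\,\lambda(p^{-m})\subset\cK_p\qquad\text{for } r=a(\lambda)m+c.
\]
Let $F_m$ be the fixed field of $\rho_p^{-1}(\cU_r)$.
Then $\cM_{k,m}$ is an object over $F_m$ for every $k$.
Its functor $M$ is unchanged, so it is generic and $N^{(1)}$ is bounded.

The extensions $F_m/F$ are unramified outside a fixed finite set.
The $F_m/F_0$ have $p$-power degree, hence are tame away from $p$.
This bounds the part of $d(F_m)$ prime to $p$.

Let $v\mid p$ be a place of $F$ with absolute ramification index $e$.
The image $I$ of its inertia group under $\rho_p$ is a $p$-adic Lie group.
By Sen's theorem \cite{Sen72}, the upper ramification groups $I^{er}$ agree with a Lie filtration of $I$ up to a bounded shift of $r$.
In particular $I^{er+c'}\subset\cU_r$ for a constant $c'$.
Let $\Gamma$ be an inertia group of $F_m/F$ at $v$.
The different, measured in the normalized valuation of $F_v$, is
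\[
\int_{-1}^\infty\Bigl(1-\frac{1}{\#\Gamma^x}\Bigr)dx\leq er+c'+1.
\]
Thus $p$ contributes at most $(r+O(1))\log p$ to $d(F_m)$.
\end{proof}

\subsection{The average height}

\begin{prop}\label{average}
Let $V$ have weight $w$.
Then
\[
\int_{\cK_p^0}h_j(\cM_{k,m},V)\,dk=\frac{m\log p}{2[F:\bQ]}\sum_{\iota\colon F\to C}\bigl(t^j_\iota(V)-t^{w-j}_\iota(V)\bigr)+O(1),
\]
where each $\iota$ is extended to $\overline{\bQ}$ in any way.
\end{prop}

\begin{proof}
The metrics for $\cM_{k,m}$ and $\cM$ differ only above $p$.
Therefore
\[
h_j(\cM_{k,m},V)-h_j(\cM,V)=\frac{1}{2[F_m:\bQ]}\sum_{\iota\colon F_m\to C}(\delta^j_\iota-\delta^{w-j}_\iota)\bigl(k\lambda(p^{-m})T\bigr).
\]
If two embeddings of $\overline{\bQ}$ agree on $F$, their lattices $\Xi$ differ by an element of $\rho_p(G_F)\subset\cK_p^0$.
The corresponding terms then differ by a left translation of $k$, and have the same integral.
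So we need Proposition~\ref{local} only for one extension of each of the finitely many embeddings of $F$.
\end{proof}

\subsection{A lemma on roots}

\begin{defn}\label{kappa}
Let a reductive Lie algebra over an algebraically closed field of characteristic zero be graded by a cocharacter $\nu$.
Choose positive roots for which $\nu$ is dominant.
Let $\lambda_0$ be the sum of the coroots $\tilde\alpha^\vee$, where $\tilde\alpha$ runs over the highest roots of the simple factors.
Put
\[
\kappa=\frac12\sum_{\langle\alpha,\nu\rangle>0}\langle\alpha,\lambda_0\rangle.
\]
The invariant $\kappa$ of a type is that of $\fg_\bC=\bigoplus\fg^j$.
\end{defn}

This number depends only on the isomorphism class of the graded root system.
The graded Lie algebra $\gr M(\fg)_{\dR}$ is defined over $F$.
So, by Lemma~\ref{nu}, every $\nu_\iota$ gives the same $\kappa$ as the type.

\begin{lem}\label{roots}
We have $a(\lambda_0)=2$.
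If $\dim D=1$, then $\kappa=1$.
If $\dim D\geq 2$, then $\kappa\geq 3/2$.
\end{lem}

\begin{proof}
Consider one simple factor.
As $\tilde\alpha$ is long and dominant, $\langle\alpha,\tilde\alpha^\vee\rangle\in\{0,1\}$ for every positive root $\alpha\neq\tilde\alpha$.
This gives $a(\lambda_0)=2$, and shows that all terms of $\kappa$ are nonnegative.

Suppose that the grading of this factor is nontrivial.
Then $\langle\tilde\alpha,\nu\rangle>0$, so $\tilde\alpha$ contributes $1$ to $\kappa$.
If the rank is one, the factor contributes exactly $1$ to $\kappa$ and to $\dim D$.
Otherwise there is a simple root $\alpha$ with $\langle\alpha,\tilde\alpha^\vee\rangle=1$.
Then $\tilde\alpha-\alpha$ is a root with the same pairing.
One of these two roots has positive degree, and it contributes a further $1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Take $\lambda=\lambda_0$.
For every $\iota$ we have
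\[
\frac12\sum_{j>0}\bigl(t^j_\iota(\fg)-t^{-j}_\iota(\fg)\bigr)=2\kappa.
\]
By Proposition~\ref{average}, there is a real number $\tau_\Lambda$ such that
\[
\int_{\cK_p^0}(h_\spadesuit-\varepsilon h_\Lambda)(\cM_{k,m})\,dk=(2\kappa-\varepsilon\tau_\Lambda)\,m\log p+O(1).
\]
For each $m$, choose $k$ at which the integrand is at least its average.
By Proposition~\ref{discriminant} we obtain generic objects $\cM_m$ over $F_m$ with bounded $N^{(1)}$ and
\begin{align*}
(h_\spadesuit-\varepsilon h_\Lambda)(\cM_m)&\geq(2\kappa-\varepsilon\tau_\Lambda)\,m\log p-O(1),\\
d(F_m)&\leq 2m\log p+O(1).
\end{align*}
For small $\varepsilon$, this contradicts \eqref{V} with any coefficient less than $\kappa$ in front of $d(F)$.
Now (1) follows from Lemma~\ref{roots}.

In case (2) we have $\kappa=1$, and the tuple $c_j=-j$ is positive.
It suffices to show that $\tau_\Lambda<0$ for this tuple.
We regard cocharacters as elements of the Lie algebra, and take traces on $V_0$.
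Since $\tr\lambda_0=0$,
\[
\frac12\sum_jj\bigl(t^j_\iota(V_0)-t^{w-j}_\iota(V_0)\bigr)=\tr(\lambda_0\nu_\iota)
=\frac12\sum_{\tilde\alpha}\langle\tilde\alpha,\nu_\iota\rangle\tr\bigl((\tilde\alpha^\vee)^2\bigr).
\]
The second equality uses the invariance of the trace form under reflections.
The last sum is positive, because $\nu_\iota$ is dominant and not central, and the derived group of $G^0$ acts faithfully on $V_0$.
Its average over $\iota$ is $-\tau_\Lambda$. \qed

\begin{rem}\label{S}
If $S$ contains the places above $p$, then the discriminant of $F_m$ outside $S$ is bounded.
So the form of the inequality which omits these places is false whenever $\dim D>0$ and a generic object exists.
\end{rem}

\section{Counterexamples in Bounded Degree}
Here $G=\GSp_{2g}$ with $g\geq 2$, and $V_0$ is the standard representation with a self-dual lattice.
The first cohomology of a principally polarized abelian variety with full level $n$ structure gives an object of this type.
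In this section and the next, the letter $A$ denotes abelian varieties.

\subsection{Comparison with the Faltings height}
For an abelian variety $A$, Kato's lattices are the Hodge lattices of the semi-abelian model, and $h_1(\cM,V_0)$ is the stable Faltings height $h_{\Fal}(A)$ up to a normalizing constant; see \cite[1.4]{Kat18} and \cite[Section 3]{Kaw26}.
These lattices are compatible with duals and tensor products, because the Hodge filtration of the first cohomology is split integrally.

Up to an isogeny whose degree depends only on $g$, the lattice in $\fg$ is the direct summand $\bZ\oplus\Sym^2V_0(1)$ of $\End(V_0)$.
Thus $\gr^1M(\fg)_{\dR}=\Sym^2H^0(A,\Omega^1)$, and $\gr^{-1}$ is its dual.
Since $\det\Sym^2=\det^{\otimes(g+1)}$ in rank $g$, we get
\begin{equation}\label{Faltings}
\begin{split}
h_\spadesuit(\cM)&=(g+1)h_{\Fal}(A)+O(1),\\
h_\Lambda(\cM)&=(c_1-c_0)h_{\Fal}(A)+O(1).
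\end{split}
\end{equation}

\subsection{A family of curves}
Let $A_t$ be the Jacobian of the curve of genus $g$
\[
X_t\colon\quad y^2=x(x-1)\bigl(x^{2g-1}(x-1)-t\bigr).
\]
The critical values of $x^{2g-1}(x-1)$ are $0$ and
\[
t_0=-(2g-1)^{2g-1}/(2g)^{2g}.
\]
Over $\bZ[1/(2g(2g-1)),t^{\pm1}]$, the family is stable, and it is smooth away from $t=t_0$.
The fiber at $t_0$ is irreducible with one node, whose local equation in the family is $z_1z_2=t-t_0$.

We write $h(t)$ for the absolute logarithmic Weil height.

\begin{lem}\label{degree}
For algebraic $t\neq 0,t_0$,
\[
h_{\Fal}(A_t)=\frac{3g-1}{4(2g-1)}\,h(t)+O\bigl(\log(2+h(t))\bigr).
\]
\end{lem}

\begin{proof}
The stable Faltings height agrees with a Weil height for the Hodge line bundle on the Satake compactification, up to a logarithmic error \cite{Fal83,Del85}.
So we have to compute the degree of this $\bQ$-line bundle on $\bP^1$.
The forms $\omega_i=x^{i-1}dx/y$, for $1\leq i\leq g$, are a basis of the Hodge bundle for $t\neq0,\infty$.

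Near $t=0$, put $t=u^{2g-1}$, $x=uz$ and $y=u^gy'$.
The equation becomes
\[
y'^2=z(uz-1)\bigl(z^{2g-1}(uz-1)-1\bigr).
\]
At $u=0$ this is a stable curve with one node, above $z=\infty$.
We have
\begin{equation}\label{zero}
\omega_i=u^{i-g}z^{i-1}dz/y'.
\end{equation}

Near $t=\infty$, put $t=u^{-2g}$, $x=z/u$ and $y=u^{-g-1}y'$.
The equation becomes
\[
y'^2=z(z-u)\bigl(z^{2g-1}(z-u)-1\bigr).
\]
At $u=0$ this is again stable with one node, and
\begin{equation}\label{infinity}
\omega_i=u^{g+1-i}z^{i-1}dz/y'.
\end{equation}

The degree is the sum of the orders of $\omega_1\wedge\dots\wedge\omega_g$ at the two points, namely
\[
-\frac{g(g-1)}{2(2g-1)}+\frac{g+1}{4}=\frac{3g-1}{4(2g-1)}.\qedhere
\]
\end{proof}

The next argument is the usual one for hypergeometric groups \cite{BH89}.

\begin{lem}\label{monodromy}
The geometric monodromy group of the family is Zariski dense in $\mathrm{Sp}_{2g}$.
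\end{lem}

\begin{proof}
The group is generated by local monodromies $\sigma_0,\sigma_{t_0},\sigma_\infty$ with product $1$, and $\sigma_{t_0}$ is a transvection.
The eigenvalues of $\sigma_0$ and $\sigma_\infty$ are those of the covering transformation on the differentials of the stable fiber, together with their inverses.
By \eqref{zero}, the eigenvalues of $\sigma_0$ are the $(2g-1)$-th roots of unity, with $1$ occurring twice and the others once.
By \eqref{infinity}, those of $\sigma_\infty$ are $2g$-th roots of unity other than $1$.

Suppose that $Y=H^1(X_t,\bC)$ has a nonzero proper invariant subspace.
Then $\sigma_{t_0}$ acts trivially on this subspace or on the quotient.
Hence $\sigma_0$ and $\sigma_\infty^{-1}$ share an eigenvalue, which is impossible.
So $Y$ is irreducible, and it is spanned by the orbit of the vanishing cycle.

Divide this orbit into classes by the equivalence relation generated by having nonzero intersection number.
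The spans of the classes give an orthogonal decomposition $Y=Y_1\oplus\dots\oplus Y_l$, whose summands are permuted transitively.
The transvection $\sigma_{t_0}$ preserves each summand, so $\sigma_0$ permutes them cyclically.
The spectrum of $\sigma_0$, with multiplicities, is then invariant under the $l$-th roots of unity.
Since $1$ is its only double eigenvalue, $l=1$.

It follows that the logarithms of the conjugates of $\sigma_{t_0}$ generate a Lie algebra which acts irreducibly on $Y$.
An irreducible subalgebra of $\math&#102;rak{sp}(Y)$ generated by logarithms of transvections is all of $\mathfrak{sp}(Y)$, by \cite[Lemme 5.11]{Del74}.
\end{proof}

\subsection{Ramification}
Choose $K'\supset K$ of degree at most $2$ with a unit $\epsilon$ of infinite order.
For $t\in O_{K'}^\times$, put $F_t=K'(A_t[n])$.
Let $\cM_t$ be the object over $F_t$ attached to $A_t$.

\begin{lem}\label{multiplicity}
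At a place $v$ where a principally polarized abelian variety with full level $n$ structure is semistable, $e_v=c_v/n$.
Here $c_v$ is the greatest common divisor of the values of the monodromy pairing.
\end{lem}

\begin{proof}
We have $N_v^2=0$.
On each $\ell$-adic lattice, $N_v$ is the composite of the projection onto the top weight piece, the monodromy pairing, and the inclusion of the bottom weight piece as a direct summand.
The same description holds on $D_{\mathrm{st}}$ by \cite{CI99}.

We check that it holds on the lattice in $D_{\mathrm{st}}$.
In weight one, the pair $(T,\Xi)$ is determined by the Hodge--Tate filtration.
This filtration lies between the two nontrivial steps of the weight filtration.
So any splitting of the weight filtration of $T$ splits $(T,\Xi)$, and hence $\fM$.
Therefore $\exp(xN_v)\equiv 1\bmod n$ on all the lattices if and only if $xc_v\in n\bZ$.
\end{proof}

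\begin{prop}\label{right side}
For $t\in O_{K'}^\times$, and for $N=N^{(1)}$ or $N^\heartsuit$,
\[
d(F_t)+N(\cM_t)\leq h(t)+O(1).
\]
\end{prop}

\begin{proof}
Let $v$ be a finite place of $K'$, and put $m_v=\max\{0,\ord_v(t-t_0)\}$.
We measure the contribution of the places above $v$ to $d(F_t)-d(K')+N(\cM_t)$ in units of $\log q_v/[K':\bQ]$.

First let $v\nmid 2g(2g-1)n$.
If $m_v=0$, the reduction is good and there is no contribution.
Otherwise there is one nonseparating node of thickness $m_v$, and inertia acts through the $m_v$-th power of a primitive transvection.
So $F_t/K'$ is tame at $v$, with ramification index $e=n/\gcd(n,m_v)$.
The discriminant contributes $1-1/e$, and $N^{(1)}$ contributes $1/e$.
By Lemma~\ref{multiplicity}, $N^\heartsuit$ contributes $m_v/n$.
In both cases the total is at most $m_v$, since
\[
1-\frac1e+\frac{m_v}{n}\leq 1+\frac{m_v-1}{n}\leq m_v.
\]

Finitely many places remain.
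Their contributions to the discriminant and to $N^{(1)}$ are bounded, because $[F_t:K']$ is bounded.
If $v\mid n$ and $v\nmid 2g(2g-1)$, then $N^\heartsuit$ still contributes $m_v/n$.

If $v\mid 2g(2g-1)$, then $t_0$ is not a unit at $v$.
So $t$ stays in a compact set of $K'_v$-points over which the family is smooth.
On this set the local Weil function of the boundary of the moduli space of stable curves is bounded.
It is the sum of the thicknesses of the nodes of the stable model, in the valuation of $K'_v$.
As $N^\heartsuit$ is invariant under base change, Lemma~\ref{multiplicity} shows that the contribution of $v$ is bounded.

Finally, $\sum_vm_v\log q_v\leq[K':\bQ]\,h(t-t_0)$, and $h(t-t_0)=h(t)+O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{bounded}}
We take $t=\epsilon^m$ with $m\to\infty$.
Then $h(t)\to\infty$, and $[F_t:K]\leq 2\,\#\GSp_{2g}(\bZ/n\bZ)$.

We use the following theorem of Cadoret and Tamagawa \cite[Theorem 1.1]{CT12}.
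Consider an $\ell$-adic local system on a smooth curve over a number field, and suppose that its geometric monodromy group has perfect Lie algebra.
Then, at all but finitely many rational points, the Galois image is open in the arithmetic monodromy group.

By Lemma~\ref{monodromy}, the theorem applies to our family over $K'$.
So for large $m$ the Galois image of $A_t$ is open in $\GSp_{2g}(\bQ_\ell)$.
The motivic Galois group contains this image, and hence $\cM_t$ is generic.
The inequalities follow from \eqref{Faltings}, Lemma~\ref{degree} and Proposition~\ref{right side}. \qed

\section{What Remains of the Question}

\subsection{Exceptional sets}
When a moduli space exists, one may try to restore Vojta's exceptional set.
Levin \cite{Lev12} showed that in general this set has to depend on the bound for the degree.
For abelian varieties, Section~4 gives the following quantitative statement.

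\begin{cor}
Let $A$ be a principally polarized abelian variety of dimension $g$ over a number field, with open adelic Galois image in $\GSp_{2g}$.
Its Hecke orbit contains a sequence $\cM_m$ over fields $F_m$, Zariski dense in $\mathcal A_g$, such that $N^{(1)}(\cM_m)$ is bounded, $h_\spadesuit(\cM_m)\to\infty$, and
\[
h_\spadesuit(\cM_m)\geq\frac{g(g+1)}{2}\,d(F_m)-O(1).
\]
\end{cor}

\begin{proof}
All the $\nu_\iota$ equal the dominant cocharacter $\nu$ with weights $0$ and $1$ on $V_0$, each of multiplicity $g$.
Take $\lambda=\nu$, so that $a(\lambda)=1$.
By Proposition~\ref{average}, the average of $h_\spadesuit$ is $\frac{g(g+1)}{2}m\log p+O(1)$.
Choose $k$ as before and apply Proposition~\ref{discriminant}.
For such an $A$, every infinite subset of the Hecke orbit is Zariski dense by \cite[Theorem 7.6]{Pin05}.
\end{proof}

\subsection{Cases not decided here}
We do not decide \eqref{V} when $\dim D=0$, or when $\dim D=1$ and the tangent space is horizontal.
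For elliptic curves it is a form of Vojta's conjecture for the modular curve which is uniform in the degree.
In this case Remark~\ref{S} shows that the full discriminant is needed.
The variant in bounded degree is disproved here only for the Siegel types.

Kato's earlier conjecture \cite[Section 4]{Kat14} bounds the height by an unspecified multiple of the discriminant and the counting function.
Our results do not contradict it.
They show that, for $h_\spadesuit$, the multiple has to be at least $\kappa$, and at least $\dim D$ for the Siegel types.

\end{document}
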